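\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\Pat{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ov}{Ov}

\begin{document}

\title{Consistent estimation of phylogenies from $k$-mer counts\\ under insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of an evolutionary tree from the $k$-mer counts of its leaf sequences under the TKF91 model of substitutions, insertions and deletions. Fan, Legried and Roch proved that a fixed $k$ is insufficient in a two-state model with substitutions only, and left the TKF91 model open. We settle this problem for every alphabet and every reversible substitution process: for fixed $k$, nothing can be estimated consistently beyond the letter frequencies and the expected leaf lengths. Conversely, we give an explicit estimator that is consistent at all insertion and deletion rates as soon as $k\to\infty$, however slowly, with $k$ of smaller order than the sequence length. For balanced rates or clock-like trees, we also show that the limiting error of the best test between two trees is $\exp(-e^{(F+o(1))k})$, and we determine $F$.
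\end{abstract}

\textit{Keywords:} phylogenetics, $k$-mer counts, TKF91 model, consistent estimation, local limit theorem.

\smallskip
2020 MSC: 60J85, 62F12, 92D15.

\section{Introduction}

Related DNA sequences differ by substitutions and also by insertions and deletions (\textit{indels}). Indels hide which sites correspond to each other, and recovering this correspondence is costly. Alignment-free methods avoid the task by reducing each sequence to its \textit{$k$-mer counts}, the numbers of occurrences of all words of length $k$.

The standard model with indels is that of Thorne, Kishino and Felsenstein \cite{tkf}, known as TKF91. Let $\A$ be an alphabet of $q\ge2$ letters, and let $Q$ be an irreducible rate matrix on $\A$, reversible with respect to a distribution $\pi$. Let $T$ be a rooted binary tree with leaves $1,\dots,n$ and positive edge lengths. The root carries an \textit{immortal link}, followed by a sequence of sites with independent letters of law $\pi$. Along each edge, independently,
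\begin{itemize}
\item the letter of each site changes according to $Q$;
\item each site is deleted at rate $\mu>0$;
\item each site, and the link, inserts at rate $\lambda>0$ a new site immediately to its right, with a letter drawn from $\pi$.
\end{itemize}
At a branch point the sequence is copied, and the copies evolve independently. Let $\sigma^a$ be the sequence at vertex $a$ and $L_a$ its length. For a word $\sigma$, let $N[\sigma]\in\Z^{\A^k}$ be its vector of $k$-mer counts. We observe only
\[
N=(N^1,\dots,N^n),\qquad N^a:=N[\sigma^a].
\]
We ask three questions:
\begin{itemize}
\item \textbf{Q1}: What can be estimated consistently from $N$ when $k$ is fixed?
\item \textbf{Q2}: How fast must $k$ grow for the tree to be estimable, and by which estimator?
\item \textbf{Q3}: How does the smallest possible error depend on $k$?
\end{itemize}
The tree is fixed, and the sequences become long in one of two ways:
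\begin{itemize}
\item \textbf{S1}: The rates are fixed and the root has $m\to\infty$ sites, as in \cite{dr}.
\item \textbf{S2}: The process is in equilibrium and $\lambda\uparrow\mu$, as in \cite{flr20}. That is, $\lambda=\mu m/(m+1)$, and the root length is geometric on $\N_0$ with mean $m\to\infty$.
\end{itemize}

Without indels, Fan, Legried and Roch \cite{flr22} used a local limit theorem to exhibit two trees that cannot be told apart reliably from $N$, for any fixed $k$, in the two-state symmetric model. They ask whether this remains true under TKF91, conjecture an extension to richer substitution models, and raise the possibility of letting $k$ grow. With indels, they proved that a distance cannot be estimated consistently from two sequence lengths \cite{flr20}. On the positive side, Daskalakis and Roch \cite{dr} and Ganesh and Zhang \cite{gz} reconstruct trees under indels by cutting the sequences into blocks. This uses positional information which $N$ does not provide. Allman, Rhodes and Sullivant \cite{ars} derive a model-based $k$-mer distance without indels, and leave a theory with indels for future work. To our knowledge, \textbf{Q1}--\textbf{Q3} are all open under TKF91.

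Our answer to \textbf{Q1} is Theorem \ref{thm:no}: only $\pi$ and the expected leaf lengths can be estimated. This settles the TKF91 question of \cite{flr22}, and it applies to every pair of models that agree in these quantities. It does not follow from the indel-free case by data processing, because deletions create new $k$-mers from distant letters. Our answer to \textbf{Q2} is Theorem \ref{thm:yes}: any rate of growth suffices. Together these give an exact criterion for consistency in both scenarios (Corollary \ref{cor:iff}). Theorem \ref{thm:rate} answers \textbf{Q3} in \textbf{S1}, for balanced rates or clock-like trees.

The approach comes from the work of Braunsteins, Hautphenne and Kerlidis \cite{bhk} on controlled branching processes, which extends a theorem of Lockhart \cite{lockhart}. There, a normal approximation in total variation shows that a large count reveals only its mean and variance, and laws that continue to overlap rule out consistent estimation. A variance can still be learned, by averaging normalised fluctuations over many generations. In our problem the leaf sequences are themselves branching populations, and the topology enters only through a covariance. The distances between positions in a word take the place of the generations.

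Section \ref{sec:mot} explains the results informally, and Section \ref{sec:res} states them. Section \ref{sec:rem} lists some remaining questions. The non-existence results are proved in Section \ref{sec:pfno}, and the consistency results in Section \ref{sec:pfyes}.

\section{Motivation}\label{sec:mot}

Nothing in this section is used in the proofs. Take $\A=\{-1,1\}$ with symmetric substitutions and $\lambda=\mu$, and consider two leaves $a,b$ at distance $d$. The normalised sums $m^{-1/2}\sum_i\sigma^a_i$ and $m^{-1/2}\sum_i\sigma^b_i$ are asymptotically bivariate normal, with a correlation that decays exponentially in $d$. However large $m$ is, they provide one sample from this normal law, and one sample cannot determine a correlation. A fixed $k$ adds only finitely many coordinates.

The $k$-mer counts also give the sums $A_a(x)\approx\sum_i\sigma^a_i\sigma^a_{i+x}$ for all lags $x<k$. Without indels, the pairs $(A_a(x),A_b(x))$ would behave as independent samples. With indels, two surviving sites at lag $x$ in one leaf have a random lag in the other, spread over about $\sqrt x$ values. The correlation at equal lags therefore tends to zero. It can be recovered by pooling nearby lags, and the lags up to $K$ then give roughly $\sqrt K$ samples, which is enough for consistency.

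\section{Estimation from $k$-mer counts}\label{sec:res}

\subsection{A framework for non-existence}

To cover both scenarios, we let the root have exactly $m$ sites and allow the insertion rate to vary, with $\lambda_m\to\lambda>0$. A \textit{model} consists of $T$, $Q$, $\mu$ and these rates. All limits below hold along any sequence of root lengths tending to infinity. Scenario \textbf{S2} will follow by conditioning on the root length.

Let $D_a$ be the depth of vertex $a$, and let $d_{ab}$ be the distance between leaves $a$ and $b$. The expected number of descendants at $a$ of one root site is
\[
\ell_{a,m}:=e^{(\lambda_m-\mu)D_a}\longrightarrow \ell_a:=e^{(\lambda-\mu)D_a}.
\]
We write $\L_{m,k}$ for the law of $N$, and use primes for a second model with the same alphabet and leaves. The \textit{overlap} of two laws is
\[
\Ov(P,P'):=1-\|P-P'\|_{TV}.
\]
It is the smallest sum of the two error probabilities of a test between $P$ and $P'$.

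A \textit{parameter} $\theta$ is a function from a class of models to a metric space. An estimator $\hat\theta_m(N)$ is \textit{consistent} if it converges in probability to $\theta$ under every model in the class. If $\theta\neq\theta'$, then deciding which of the two is closer to a consistent estimator is a test whose errors vanish. Hence
\begin{equation}\label{eq:frame}
\theta\ne\theta'\ \text{ and }\ \limsup_{m\to\infty}\Ov(\L_{m,k_m},\L'_{m,k_m})>0
\quad\Longrightarrow\quad\text{no consistent estimator of $\theta$ exists.}
\end{equation}

\subsection{Fixed word length}\label{sec:fixed}

The counts in a single sequence nearly satisfy the linear relations defining
\[
V:=\Big\{M\in\R^{\A^k}:\ \sum_{e\in\A}M(ew)=\sum_{e\in\A}M(we)\ \text{ for all }w\in\A^{k-1}\Big\}.
\]
Our first result shows that these are the only degeneracies, whatever the model.

\begin{lemma}\label{lem:clt}
For fixed $k$, the vector $m^{-1/2}(N^a-m\ell_{a,m}\pi^{\otimes k})_{a\le n}$ converges in distribution to a centred Gaussian law $\G_k$ which is supported on $V^n$ and has a density there.
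\end{lemma}

Weak convergence alone does not prevent an estimator from using arithmetic information in the counts. The next result bounds what such information can achieve.

\begin{proposition}\label{prop:overlap}
Suppose that two models have the same $\pi$, and that $\sqrt m\,(\ell_{a,m}-\ell'_{a,m})\to0$ for every leaf $a$. Then there is $\delta>0$ such that, for every fixed $k\ge1$,
\[
0<\delta^k\Ov(\G_k,\G_k')\le\liminf_{m\to\infty}\Ov(\L_{m,k},\L'_{m,k})\le\limsup_{m\to\infty}\Ov(\L_{m,k},\L'_{m,k})\le\Ov(\G_k,\G_k').
\]
\end{proposition}

Combining Proposition \ref{prop:overlap} with \eqref{eq:frame} answers \textbf{Q1}.

\begin{theorem}\label{thm:no}
Fix $k$ and consider a class of models in \textbf{S1}. If two of them have the same $\pi$ and the same $(\ell_1,\dots,\ell_n)$, but different values of $\theta$, then no consistent estimator of $\theta$ exists.
\end{theorem}

By Lemma \ref{lem:clt}, $N^a/m\to\ell_a\pi^{\otimes k}$ in probability, so $\pi$ and the $\ell_a$ can be estimated consistently. If the rates are known, the counts thus identify the leaf depths when $\lambda\ne\mu$, and no feature of the tree when $\lambda=\mu$.

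\subsection{Growing word length}\label{sec:grow}

Let $\varphi_0\equiv1,\varphi_1,\dots,\varphi_{q-1}$ be an orthonormal basis of $L^2(\pi)$ with $Q\varphi_i=-\gamma_i\varphi_i$, where $0=\gamma_0<\gamma_1\le\dots\le\gamma_{q-1}$. When $L_a\geq k$, the counts determine $L_a=k-1+\sum_wN^a(w)$ and the sums
\[
A_a(x):=\sum_{w\in\A^k}N^a(w)\varphi_1(w_1)\varphi_1(w_{x+1})=\sum_{i=1}^{L_a-k+1}\varphi_1(\sigma^a_i)\varphi_1(\sigma^a_{i+x}),\qquad 1\le x<k.
\]
For distinct leaves $a,b$, put $K:=\lfloor k^{1/3}\rfloor$ and
\[
\B:=\big\{(x,y):1\le x\le K,\ 1\le y<k,\ |y-xL_b/L_a|\le K^{2/3}\big\},\qquad
\hat\rho_{ab}:=\frac1{KL_b}\sum_{(x,y)\in\B}A_a(x)A_b(y).
\]
Set $\hat\rho_{ab}:=1$ if $L_a\wedge L_b<k$. The estimator uses $\varphi_1$, but neither $m$ nor the indel rates. Pooling over a window wider than the typical displacement is the device of \cite{dr}, applied here to lags instead of positions.

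\begin{theorem}\label{thm:yes}
If $k=k_m\to\infty$ and $k_m=o(m)$, then for all distinct leaves $a,b$,
\[
\hat\rho_{ab}\longrightarrow\exp\{-(2\gamma_1+\lambda+\mu)\,d_{ab}\}\quad\text{in probability.}
\]
\end{theorem}

Some upper bound on $k_m$ is needed, since a word longer than the sequence never occurs in it.

\begin{corollary}\label{cor:iff}
Let $n\ge4$ and $k_m=o(m)$, and suppose that the rates are known. In each of \textbf{S1} and \textbf{S2}, the unrooted topology of $T$ can be estimated consistently from the $k_m$-mer counts if and only if $k_m\to\infty$. The same holds for the matrix $(d_{ab})$.
\end{corollary}

\subsection{The optimal error}\label{sec:rate}

For $d>0$, define
\[
\beta=\beta(d):=\sum_{i=1}^{q-1}e^{-(2\gamma_i+\lambda+\mu)d},\qquad
\tau=\tau(d):=(\lambda+\mu)\int_0^{d/2}e^{(\lambda-\mu)s}\,ds.
\]
The first quantity measures the signal carried by one site, and the second the randomness that indels add to a lag. We show in Lemma \ref{lem:growth} that the equation
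\begin{equation}\label{eq:root}
\beta r^2=\{1+r+\tau(1-r)\}\sqrt{(1-r)\{(1+\tau^2)(1-r)+2\tau(1+r)\}}
\end{equation}
has a unique solution $r\in(0,1)$. Put $F(d):=-2\log r>0$.

\begin{theorem}\label{thm:rate}
In \textbf{S1}, consider two trees with the same $Q,\lambda,\mu$ and different distance matrices. Suppose that $\lambda=\mu$, or that all leaves of both trees have the same depth. Let
\[
d_*:=\min\{d_{ab}\wedge d'_{ab}:\ d_{ab}\ne d'_{ab}\}.
\]
Then both the lower and the upper limit of $\Ov(\L_{m,k},\L'_{m,k})$, as $m\to\infty$, are of the form
\[
\exp\big(-e^{(F(d_*)+o(1))k}\big)\qquad\text{as }k\to\infty.
\]
The function $F$ is strictly decreasing, and $F(d)\sim\beta(d)^2/(8\tau(d))$ as $d\to\infty$.
\end{theorem}

\begin{exmp}
Setting $\tau=0$ in \eqref{eq:root}, which amounts to freezing the lags, gives $F=\log(1+\beta)$. This is linear in a weak signal $\beta$, whereas with indels the exponent is quadratic. For $\beta=0.1$, we find $F\approx0.095$ when $\tau=0$, and $F\approx0.0025$ when $\tau=0.5$.
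\end{exmp}

\section{Concluding remarks}\label{sec:rem}

Indels do not obstruct consistency: no indel rate or branch length is so large that growing words fail. They do reduce the information gained from each additional letter of a word, by the amount given in Theorem \ref{thm:rate}.

That theorem lets $m\to\infty$ before $k\to\infty$, and we do not know how large $k$ may be in terms of $m$ before the rate changes. It would also be useful to treat a growing number of leaves, and indels that affect several sites at once.

\section{Proofs of non-existence results}\label{sec:pfno}

Throughout, $C$ denotes a finite constant that may change from line to line. It does not depend on $m$, but in this section it may depend on $k$.

\subsection{Preliminaries}

\textit{Families.} The family of a site consists of that site and everything descended from it by insertions. Its size is a linear birth--death process. After time $t$, the family sizes of a site and of the link have the generating functions (see \cite{kendall,tkf})
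\begin{equation}\label{eq:pgf}
f_t(z)=1-\frac{\alpha_t(1-z)}{1+\kappa_t(1-z)},\qquad g_t(z)=\frac1{1+\kappa_t(1-z)},
\end{equation}
where $\alpha_t:=e^{(\lambda-\mu)t}$ and $\kappa_t:=\lambda\int_0^t\alpha_s\,ds$. For $t>0$, both laws have full support and geometric tails, and they are continuous in $\lambda$.

Suppose that two sites with $i$ sites between them are not deleted during time $t$. The left one then acts as a link, so the law $p_t(i,\cdot)$ of the number of sites between them at time $t$ satisfies
\begin{equation}\label{eq:gap}
\sum_{x\geq0}p_t(i,x)z^x=g_t(z)f_t(z)^i.
\end{equation}
Given that several specified sites are not deleted, the gaps between consecutive ones evolve independently.

\textit{Blocks.} Let $B_i^a$ be the word formed at vertex $a$ by the family of the $i$th root site, with $i=0$ for the link. Then
\[
\sigma^a=B_0^aB_1^a\cdots B_m^a.
\]
The blocks $B_i:=(B_i^a)_{a\le n}$ are independent, and identically distributed for $i\ge1$. In particular, $L_a=m\ell_{a,m}+O_P(\sqrt m)$ at every vertex. Any given $n$-tuple of words can be produced by events on the pendant edges alone. Its probability as a value of $B_1$ is therefore bounded away from zero as $m\to\infty$.

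\textit{Letters.} A site keeps its identity when a sequence is copied. Let $\H$ be the history of insertions and deletions, without the letters. Given $\H$, different sites carry independent letter processes, and the letters of any one sequence are independent with law $\pi$. A site is \textit{shared} by leaves $a$ and $b$ if it is present in both. It is then present at their most recent common ancestor, and its letters $e^a,e^b$ satisfy
\begin{equation}\label{eq:corr}
\E[\varphi_i(e^a)\varphi_j(e^b)\mid\H]=\mathbf 1_{\{i=j\}}e^{-\gamma_id_{ab}}.
\end{equation}
Shared sites occur in the same order in both leaves.

\textit{Patterns.} For $u\in\{0,\dots,q-1\}^k$ and $w\in\A^k$, put $\varphi_u(w):=\prod_j\varphi_{u_j}(w_j)$. Call $u$ a \textit{pattern} if $u_1\ne0$, and let $\Pat$ be the set of patterns. A pattern is specified by its non-zero entries $\bar u=(\bar u_1,\dots,\bar u_\nu)$ and the numbers $x_1,\dots,x_{\nu-1}$ of zeros between them, subject to $\nu+\sum_jx_j\le k$. Define
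\[
\Phi(M):=\Big(\sum_wM(w),\ \Big(\sum_wM(w)\varphi_u(w)\Big)_{u\in\Pat}\Big),\qquad S^a_u:=\sum_wN^a(w)\varphi_u(w).
\]
Each $S_u^a$ is a sum of $(L_a-k+1)^+$ monomials, one for each starting position. Given $\H$, the monomials of one leaf, over all patterns and positions, are centred and orthonormal.

Fix a letter $o\in\A$, and let $\Lambda:=V\cap\Z^{\A^k}$. Call a word \textit{closed} if it begins and ends with $o^{k-1}$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(i)] $\Phi$ restricts to a linear isomorphism from $V$ onto $\R\times\R^{\Pat}$.
\item[(ii)] $\Lambda$ is a lattice of full rank in $V$. It contains $N[w]$ for every closed word $w$, and it is generated by finitely many differences $N[w]-N[w']$ of closed words.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V$ consists of the circulations on the de Bruijn graph, which has vertex set $\A^{k-1}$ and edge set $\A^k$ and is strongly connected. Hence $\dim V=q^k-q^{k-1}+1=1+|\Pat|$. For $M\in V$, the sum $\sum_wM(w)\varphi_u(w)$ is unchanged when a leading zero of $u$ is moved to the end. So $\Phi(M)=0$ implies that this sum vanishes for all $u\in\{0,\dots,q-1\}^k$, and thus that $M=0$. This proves (i).

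The rank is full because $V$ is defined by integer equations. Closed words correspond to closed walks based at $o^{k-1}$, so their count vectors lie in $\Lambda$. The all-ones vector lies in $\Lambda$, so every element of $\Lambda$ is a difference of two non-negative integer circulations. Each of these is a sum of simple directed cycles. Finally, a cycle is the difference of two closed walks from $o^{k-1}$ which visit it, one going round it and the other not.
\end{proof}

\subsection{Proofs for Section \ref{sec:fixed}}

For distinct leaves $a,b$, we write $c$ for their most recent common ancestor, $s$ and $t$ for the distances from $c$ to $a$ and to $b$, and $d=s+t$. Put
\begin{equation}\label{eq:h}
h(x,y):=\sum_{i\ge0}p_s(i,x)p_t(i,y).
\end{equation}

\begin{lemma}\label{lem:cov}
For fixed $k$, $m^{-1}\E[S^a_uS^b_v\mid\H]$ converges in probability to a constant $\Gamma^{ab}_{uv}$. We have $\Gamma^{aa}=\ell_aI$. For $a\ne b$, we have $\Gamma^{ab}_{uv}=0$ unless $\bar u=\bar v$, in which case
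\begin{equation}\label{eq:Gamma}
\Gamma^{ab}_{uv}=\ell_c\prod_{j=1}^{\nu}e^{-(\gamma_{\bar u_j}+\mu)d}\prod_{j=1}^{\nu-1}h(x_j,y_j),
\end{equation}
where $(x_j)$ and $(y_j)$ are the gaps of $u$ and $v$. The eigenvalues of the full matrix $\Gamma=\Gamma_k$ lie in a compact subset of $(0,\infty)$ that does not depend on $k$.
\end{lemma}

\begin{proof}
The diagonal blocks follow from orthonormality. Let $a\ne b$. By \eqref{eq:corr}, a monomial of $S_u^a$ and a monomial of $S_v^b$ are uncorrelated unless their non-constant factors involve the same sites and $\bar u=\bar v$. In that case their covariance is $\prod_je^{-\gamma_{\bar u_j}d}$.

Let $Y$ count the $\nu$-tuples of shared sites with gaps $(x_j)$ in $a$ and $(y_j)$ in $b$. Each site starts at most one such tuple, so $Y$ differs from the number of correlated pairs of monomials by at most $2k$. Split $Y$ according to the gaps $(i_j)$ of the tuple in $\sigma^c$. Given $L_c$, each part is a sum of at most $L_c$, and at least $L_c-\nu-\sum_j i_j$, indicators. These have a finite range of dependence and common mean
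\[
e^{-\nu\mu d}\prod_{j=1}^{\nu-1}p_s(i_j,x_j)p_t(i_j,y_j),
\]
evaluated at $\lambda_m$. Chebyshev's inequality gives a law of large numbers for each part. Moreover, $p_s(i,x)\le\P(\mathrm{Bin}(i,e^{-\mu s})\le x)$, which is summable in $i$ and does not depend on $\lambda_m$. By Markov's inequality, we may therefore sum the limits over $(i_j)$. Since $L_c/m\to\ell_c$, we obtain \eqref{eq:Gamma}.

For the eigenvalues, let $W_a$ be any linear combination of the $S^a_u$, $u\in\Pat$. Let $\mathcal F$ be generated by $\H$ and the letters at all internal vertices, and let $t_0$ be the shortest pendant edge length. Conditional expectation given $\mathcal F$ maps a monomial of leaf $a$ to zero if one of its sites was inserted on the pendant edge. Otherwise it maps it to the corresponding monomial of the parent, multiplied by a factor of at most $e^{-\gamma_1t_0}$. Distinct monomials remain orthogonal. As the leaves are independent given $\mathcal F$, it follows that
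\[
(1-e^{-2\gamma_1t_0})\sum_a\E[W_a^2\mid\H]\le\Var\Big(\sum_aW_a\Bigm|\H\Big)\le n\sum_a\E[W_a^2\mid\H],
\]
where the upper bound is the Cauchy--Schwarz inequality. Dividing by $m$ and taking limits completes the proof.
\end{proof}

Let $N^\circ$ be the count vector obtained after replacing every word in $B_0$ and $B_m$ by $o^k$. All leaf sequences are then closed, so $N^\circ\in\Lambda^n$. Also, $N-N^\circ=O_P(1)$.

\begin{proof}[Proof of Lemma \ref{lem:clt}]
The vector $m^{-1/2}(L_a-m\ell_{a,m})_{a\le n}$ satisfies Lyapunov's central limit theorem. Its limiting covariance $\Xi$ is that of the lengths of the words in $B_1$. It is positive definite because these lengths have full support on $\N_0^n$.

For the pattern statistics we use cumulants, as in \cite{janson}. Given $\H$, a fixed linear combination $W$ of the $S_u^a$ is a sum of at most $C\sum_aL_a$ bounded terms. Each term involves at most $k$ sites, and each site occurs in at most $C$ terms. A joint cumulant of $j$ terms vanishes unless they are connected through common sites. Hence the $j$th conditional cumulant of $W$ is at most $C_j\sum_aL_a$ in absolute value. For $W/\sqrt m$, the conditional cumulants of order at least three thus tend to zero in probability, while the conditional variance converges by Lemma \ref{lem:cov}. Applying the method of moments along almost surely convergent subsequences, we see that the conditional characteristic function converges in probability to a deterministic Gaussian one.

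The lengths are $\H$-measurable, so the two limits hold jointly and are independent. As $\Phi(\pi^{\otimes k})=(1,0)$, we have shown that
\begin{equation}\label{eq:clt}
m^{-1/2}\big(\Phi(N^a-m\ell_{a,m}\pi^{\otimes k})\big)_{a\le n}\Longrightarrow \mathcal N(0,\Xi\oplus\Gamma_k),
\end{equation}
which is non-degenerate. The same holds with $N^\circ$ in place of $N$. Since $N^\circ\in V^n$ and $\pi^{\otimes k}\in V$, Lemma \ref{lem:lattice}(i) gives the claimed limit for $N^\circ$, and hence for $N$.
\end{proof}

The next two lemmas strengthen weak convergence to a bound in total variation. The first extracts a Bernoulli part, as in \cite{dm}. The second is a smoothing argument of the kind used in \cite{rr}.

\begin{lemma}\label{lem:shift}
For all large $m$ and all $v\in\Lambda^n$, we have $\|\L_{N^\circ+v}-\L_{N^\circ}\|_{TV}\le C|v|/\sqrt m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}(ii) and the triangle inequality, it suffices to treat one generator. Let $v$ equal $N[w]-N[w']$ at leaf $a$ and zero elsewhere, where $w,w'$ are closed. Let $\xi$ and $\xi'$ be the blocks with $w$ and $w'$, respectively, at leaf $a$, and empty words at the other leaves. The words $w,w'$ have the same first and last $k-1$ letters. Replacing $\xi'$ by $\xi$ therefore changes the counts by exactly $v$, whatever the other blocks are.

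For large $m$, both blocks have probability at least some $p>0$. We may thus generate $B_1,\dots,B_{m-1}$ by marking each with probability $2p$ and letting a fair coin choose between $\xi$ and $\xi'$ for each marked block. Given the marks and the unmarked blocks, $N^\circ$ is a constant plus $\mathrm{Bin}(J,1/2)\,v$, where $J$ is the number of marks. The total variation distance between $\mathrm{Bin}(J,1/2)$ and its unit shift is its largest atom, which is at most $(J+1)^{-1/2}$. Finally,
\[
\E(J+1)^{-1/2}\le\big(\E(J+1)^{-1}\big)^{1/2}\le(2pm)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $X_m,X_m'$ take values in $\Z^D$, and let $z_m\in\R^D$. Suppose that $(X_m-z_m)/\sqrt m$ and $(X'_m-z_m)/\sqrt m$ converge in distribution to $G$ and $G'$, which have densities. Suppose also that, for large $m$, shifting $X_m$ or $X_m'$ by any $v\in\Z^D$ changes its law by at most $C|v|/\sqrt m$ in total variation. Then
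\[
\limsup_{m\to\infty}\|\L_{X_m}-\L_{X'_m}\|_{TV}\le\|\L_G-\L_{G'}\|_{TV}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and put $j:=\lceil\epsilon\sqrt m\rceil$. Let $U_m$ be uniform on $\{0,\dots,j-1\}^D$ and $U$ uniform on $[0,1)^D$, independently of everything else. For large $m$, adding $U_m$ changes the law of $X_m$ or $X_m'$ by at most $C\epsilon$. The density of $(X_m+U_m+U-z_m)/\sqrt m$ at $y$ is
\[
(\sqrt m/j)^D\,\P\big(\lfloor z_m+\sqrt m\,y\rfloor-X_m\in\{0,\dots,j-1\}^D\big)\longrightarrow\epsilon^{-D}\,\P(y-G\in[0,\epsilon]^D).
\]
The limit is the density of $G+\epsilon U$, and the convergence holds in $L^1$ by Scheff\'e's lemma. The same is true for $X_m'$. Adding $U$ to an integer vector can be undone by rounding down, so
\[
\|\L_{X_m+U_m}-\L_{X'_m+U_m}\|_{TV}\longrightarrow\|\L_{G+\epsilon U}-\L_{G'+\epsilon U}\|_{TV}\le\|\L_G-\L_{G'}\|_{TV}.
\]
Now let $\epsilon\to0$.
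\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
By hypothesis, Lemma \ref{lem:clt} holds for both models with the same centring. The upper bound follows because total variation distance is lower semicontinuous under weak convergence. The laws $\G_k$ and $\G'_k$ have positive densities on the same space, so their overlap is positive.

Let $E$ be the event that every word in $B_0$ and $B_m$ is $o^k$. We claim that $\P(E)\ge\delta^k$ for large $m$ under both models, with $\delta>0$ independent of $k$. With probability bounded below, the link and the last root site undergo no indel on the non-pendant edges. By \eqref{eq:pgf}, their families then all have size $k$ at the leaves with probability at least $\delta_1^k$, for some $\delta_1>0$. Each of the at most $2nk$ sites involved starts with the letter $o$ and never changes it, independently, with probability bounded below. This proves the claim.

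The conditional law of $N$ given $E$ is the law of $N^\circ$. Hence
\[
\Ov(\L_{m,k},\L'_{m,k})\ge\delta^k\Ov(\L_{N^\circ},\L'_{N^\circ}).
\]
Identify $\Lambda^n$ with $\Z^D$ by choosing a basis. Lemmas \ref{lem:shift} and \ref{lem:smooth}, with the central limit theorem for $N^\circ$, show that the lower limit of the last overlap is at least $\Ov(\G_k,\G_k')$.
\end{proof}

\section{Proofs of consistency results}\label{sec:pfyes}

In this section, constants depend on neither $m$ nor $k$.

\subsection{Proofs for Section \ref{sec:grow}}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
We keep the notation $c,s,t,d$, and evaluate $\alpha_s,\alpha_t$ at $\lambda_m$. We work on the $\H$-measurable event $\{L_a\wedge L_b\ge k\}$, whose probability tends to one. The set $\B$ is $\H$-measurable, $|\B|\le3K^{5/3}$, and $K\le m^{1/3}$ for large $m$. Put $W:=\sum_{(x,y)\in\B}A_a(x)A_b(y)$.

\medskip
\textbf{(i) The conditional variance.} For centred variables,
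\[
\mathrm{Cov}(X_1X_2,X_3X_4)=\E[X_1X_3]\E[X_2X_4]+\E[X_1X_4]\E[X_2X_3]+\mathrm{cum}(X_1,X_2,X_3,X_4).
\]
Apply this, given $\H$, to $A_a(x),A_b(y),A_a(x'),A_b(y')$, and sum over $(x,y),(x',y')\in\B$.

The $A_a(x)$ are orthogonal with variance $L_a-k+1$, and likewise for $b$. The first terms therefore contribute at most $|\B|L_aL_b$. Let $M_{xy}:=\E[A_a(x)A_b(y)\mid\H]$, and let $B$ be the indicator matrix of $\B$. By the Cauchy--Schwarz inequality, $M$ has operator norm at most $\sqrt{L_aL_b}$. So the second terms contribute
\[
\mathrm{tr}(BM^\top BM^\top)\le\|BM^\top\|_{HS}^2\le|\B|L_aL_b,
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

Each summand of each of the four sums involves two sites, and each site occurs in at most two summands of each sum. There are thus at most $CL_a$ quadruples of summands that are connected through common sites, uniformly in the lags. Each fourth cumulant is consequently at most $CL_a$ in absolute value. Altogether,
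\[
\Var(\hat\rho_{ab}\mid\H)\le\frac{2|\B|L_aL_b+C|\B|^2L_a}{K^2L_b^2}=O_P\big(K^{-1/3}+K^{4/3}/m\big)=o_P(1).
\]

\textbf{(ii) The conditional mean.} For two shared sites, let $X$ and $X'$ be the differences of their positions in $\sigma^a$ and in $\sigma^b$. Let $Y$ count the pairs with $(X,X')\in\B$. By \eqref{eq:corr},
\begin{equation}\label{eq:mean}
\E[W\mid\H]=e^{-2\gamma_1d}\,Y+O(kK).
\end{equation}
The error comes from pairs whose first site is among the last $k-1$ sites of either leaf. Each such site has at most $K$ partners.

Number the sites of $\sigma^c$, and let $\chi_i$ indicate that site $i$ is shared. Given $L_c$, the $\chi_i$ are independent with mean $e^{-\mu d}$. We compare $Y$ with
\[
Y_1:=\sum_{1\le j\le K/\alpha_s}\ \sum_{i\le L_c-j}\chi_i\chi_{i+j}.
\]
Given $L_c$, each inner sum has mean $(L_c-j)^+e^{-2\mu d}$ and variance at most $3L_c$. Therefore
\begin{equation}\label{eq:Y1}
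Y_1=e^{-2\mu d}KL_c/\alpha_s+o_P(mK).
\end{equation}

Condition on $\chi_i=\chi_{i+j}=1$. By \eqref{eq:gap}, $X-1$ is a sum of $j$ independent family sizes, all but one of mean $\alpha_s$. The same holds for $X'-1$ with $\alpha_t$. Hence
\begin{equation}\label{eq:four}
\E(X-j\alpha_s)^4+\E(X'-j\alpha_t)^4\le Cj^2.
\end{equation}
Put $\eta:=K^{3/5}$. Call a shared pair $(i,i+j)$ \textit{exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] $|j\alpha_s-K|\le\eta$;
\item[(b)] $j\alpha_s<K-\eta$, and $|X-j\alpha_s|\vee|X'-j\alpha_t|>\eta$;
\item[(c)] $j\alpha_s>K+\eta$, and $X\le K$.
\end{enumerate}
By \eqref{eq:four} and Markov's inequality, the expected number of exceptional pairs given $L_c$ is at most
\[
CL_c\Big(\eta+\frac{K^3}{\eta^4}+\sum_{j:\,j\alpha_s>K+\eta}\frac{j^2}{(j\alpha_s-K)^4}\Big)\le CL_cK^{3/5}.
\]

Since $L_b/L_a=\alpha_t/\alpha_s+O_P(m^{-1/2})$, the event $\{|L_b/L_a-\alpha_t/\alpha_s|\le K^{-1/2}\}$ has probability tending to one. On this event, for large $m$, a non-exceptional pair with $j\alpha_s\le K$ satisfies
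\[
X\le K,\qquad X'\le CK<k,\qquad |X'-XL_b/L_a|\le C\eta+K^{1/2}\le K^{2/3}.
\]
It is thus counted in both $Y$ and $Y_1$. A non-exceptional pair with $j\alpha_s>K$ is counted in neither. It follows that $Y-Y_1=o_P(mK)$.

We now combine \eqref{eq:mean} and \eqref{eq:Y1} with $k=o(m)$ and $L_b/L_c=\alpha_t+o_P(1)$, which gives
\[
\E[\hat\rho_{ab}\mid\H]=\frac{e^{-2(\gamma_1+\mu)d}}{\alpha_s\alpha_t}+o_P(1)=e^{-(2\gamma_1+\lambda+\mu)d}+o_P(1).
\]
Part (i) and Chebyshev's inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Consider \textbf{S1}. If $k_m\to\infty$, then $-\log|\hat\rho_{ab}|/(2\gamma_1+\lambda+\mu)$ is consistent for $d_{ab}$; we use these estimates for $a<b$. Neighbour joining returns the unrooted topology of a binary tree whenever every distance has error less than half the shortest edge length \cite{atteson}. So the topology is estimated consistently too.

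If $k_m\not\to\infty$, then $k_m$ is constant along a subsequence. Take two trees with different unrooted topologies and all leaves at the same depth. Their distance matrices differ, and Proposition \ref{prop:overlap} and \eqref{eq:frame} apply.

In \textbf{S2}, realise the root length as $M_m:=\lfloor Z/\log(1+1/m)\rfloor$, with $Z$ a standard exponential variable. Then $M_m/m\to Z>0$. Given $Z$, Theorem \ref{thm:yes} applies to the root lengths $M_m$, and dominated convergence removes the conditioning. For the converse, the overlap of two mixtures with the same mixing law is at least the mean of the conditional overlaps. Proposition \ref{prop:overlap} and Fatou's lemma therefore give a positive lower limit along the subsequence.
\end{proof}

\subsection{Proofs for Section \ref{sec:rate}}

We first evaluate the covariance \eqref{eq:Gamma}. By \eqref{eq:pgf}, \eqref{eq:gap} and \eqref{eq:h}, for $|z|,|z'|<1$,
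\begin{align*}
\sum_{x,y}h(x,y)z^xz'^y&=\frac{g_s(z)g_t(z')}{1-f_s(z)f_t(z')}\\
&=\frac1{\alpha_s(1-z)+\alpha_t(1-z')+(\alpha_s\kappa_t+\alpha_t\kappa_s-\alpha_s\alpha_t)(1-z)(1-z')}.
\end{align*}
Under either hypothesis of Theorem \ref{thm:rate}, all leaves of both trees have the same value $\ell_a=\ell$. Moreover,
\[
\alpha_s=\alpha_t=\alpha:=e^{(\lambda-\mu)d/2},\qquad \ell_c=\ell/\alpha,\qquad \kappa_s+\kappa_t+1-\alpha=\tau(d).
\]
Hence $h=P_\tau/\alpha$, where $P_\tau$ is the symmetric non-negative kernel defined by
\begin{equation}\label{eq:P}
\sum_{x,y\ge0}P_\tau(x,y)z^xz'^y=\frac1{1-zz'+\tau(1-z)(1-z')}.
\end{equation}
It follows that $\Gamma^{ab}=\ell R_k(d_{ab})$ for $a\neq b$, where
\[
R_k(d)_{uv}:=\mathbf 1_{\{\bar u=\bar v\}}\prod_{j=1}^\nu e^{-(2\gamma_{\bar u_j}+\lambda+\mu)d/2}\prod_{j=1}^{\nu-1}P_\tau(x_j,y_j).
\]
Squaring and summing over patterns gives
\begin{equation}\label{eq:HS}
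\|R_k(d)\|_{HS}^2=\sum_{\nu\ge1}\beta^\nu\sum_{\substack{x,y\in\N_0^{\nu-1}\\ \nu+\sum x_j\le k,\ \nu+\sum y_j\le k}}\ \prod_{j=1}^{\nu-1}P_\tau(x_j,y_j)^2.
\end{equation}
This has the form of the partition function of a pinning model. We find its growth rate by the usual exponential tilting for such models (see \cite{giacomin}).

\begin{lemma}\label{lem:growth}
Equation \eqref{eq:root} has a unique solution in $(0,1)$, and $k^{-1}\log\|R_k(d)\|_{HS}^2\to F(d)$. The function $F$ is strictly decreasing, and $F(d)\sim\beta^2/(8\tau)$ as $d\to\infty$.
\end{lemma}

\begin{proof}
For $0<r<1$, we compute $\sum_{x,y}P_\tau(x,y)^2r^{x+y}$ by Parseval's identity on the torus $|z|=|z'|=\sqrt r$. The denominator in \eqref{eq:P} is $(1+\tau-\tau z)-(\tau+(1-\tau)z)z'$. With $z=\sqrt r\,e^{i\vartheta}$, the average over $z'$ of the squared modulus of \eqref{eq:P} is the reciprocal of
\[
|1+\tau-\tau z|^2-r|\tau+(1-\tau)z|^2=\{1+r+\tau(1-r)\}\{1-r+\tau(1+r)-2\tau\sqrt r\cos\vartheta\}.
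\]
For $A>B\geq0$, the average of $(A-B\cos\vartheta)^{-1}$ is $(A^2-B^2)^{-1/2}$. Hence
\[
\Psi(r):=\beta\sum_{x,y}P_\tau(x,y)^2r^{x+y+2}
=\frac{\beta r^2}{\{1+r+\tau(1-r)\}\sqrt{(1-r)\{(1+\tau^2)(1-r)+2\tau(1+r)\}}}.
\]
The series shows that $\Psi$ is continuous and strictly increasing, and the closed form shows that it maps $(0,1)$ onto $(0,\infty)$. So $\Psi(r)=1$, which is \eqref{eq:root}, has a unique solution $r_*$. As $d$ increases, $\beta$ decreases and $\tau$ increases, so $\Psi(r)$ strictly decreases for every $r$. Thus $r_*$ increases and $F$ decreases, both strictly.

Every term of \eqref{eq:HS} has $\sum_j(x_j+y_j+2)\le2k$. For $r<r_*$, this gives
\[
\|R_k(d)\|_{HS}^2\le\beta r^{-2k}\sum_{\nu\ge1}\Psi(r)^{\nu-1}=\frac{\beta r^{-2k}}{1-\Psi(r)}.
\]
For the lower bound, let $(X_j,Y_j)$ be independent with law $\beta P_\tau(x,y)^2r_*^{x+y+2}$. By symmetry, $X_j+1$ and $Y_j+1$ have the same mean $\bar x$, which is finite because $r_*<1$. Fix $\epsilon\in(0,1/3)$ and take $\nu-1=\lfloor(1-2\epsilon)k/\bar x\rfloor$. For large $k$, with probability at least $1/2$, both $\sum_{j<\nu}(X_j+1)$ and $\sum_{j<\nu}(Y_j+1)$ lie in $[(1-3\epsilon)k,(1-\epsilon)k]$. The corresponding terms of \eqref{eq:HS} sum to at least $\frac12\beta r_*^{-2(1-3\epsilon)k}$. Letting $r\uparrow r_*$ and $\epsilon\downarrow0$ identifies the growth rate.

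Finally, \eqref{eq:root} implies $2\tau(1-r_*)\le\beta^2$. As $d\to\infty$, we have $\beta\to0$, while $\tau$ is bounded away from zero. So both $1-r_*$ and $\tau(1-r_*)$ tend to zero, and \eqref{eq:root} becomes $\beta\sim4\sqrt{\tau(1-r_*)}$. Hence $F\sim2(1-r_*)\sim\beta^2/(8\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\Sigma:=\Xi\oplus\Gamma_k$ and $\Sigma':=\Xi'\oplus\Gamma_k'$. The two models share the map $\Phi$. By \eqref{eq:clt}, $\Ov(\G_k,\G_k')$ is therefore the overlap of $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$. The Hellinger affinity of these laws is
\[
H=\prod_i\Big(\frac{2\sqrt{\zeta_i}}{1+\zeta_i}\Big)^{1/2},
\]
where the $\zeta_i$ are the eigenvalues of $\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}$. Le Cam's inequalities give $H^2/2\le\Ov(\G_k,\G'_k)\le H$.

The matrices $\Xi,\Xi'$ do not depend on $k$. By Lemma \ref{lem:cov}, the eigenvalues of $\Sigma$ and $\Sigma'$, and hence the $\zeta_i$, lie in a fixed compact subset of $(0,\infty)$. Up to constant factors independent of $k$, we thus have
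\[
-\log H\asymp\sum_i(\zeta_i-1)^2\asymp\|\Sigma-\Sigma'\|_{HS}^2
=\|\Xi-\Xi'\|_{HS}^2+2\ell^2\sum_{a<b}\|R_k(d_{ab})-R_k(d'_{ab})\|_{HS}^2.
\]
If $d<d'$, then $F(d)>F(d')$. Lemma \ref{lem:growth} and the triangle inequality then show that $\|R_k(d)-R_k(d')\|_{HS}^2=e^{(F(d)+o(1))k}$. Summing over pairs of leaves gives $-\log H=e^{(F(d_*)+o(1))k}$, and therefore
\[
-\log\Ov(\G_k,\G'_k)=e^{(F(d_*)+o(1))k}.
\]
Since $F(d_*)>0$, the factor $\delta^k$ in Proposition \ref{prop:overlap} does not affect this rate. That proposition now gives the first assertion, and the others are part of Lemma \ref{lem:growth}.
\end{proof}

\end{document}
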